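\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremA}{Theorem A (No Rigidity)}
\newtheorem*{theoremB}{Theorem B (Universality)}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\0}{\mathbf 0}

\begin{document}

\title[A short proof of non-rigidity and universality]{A short proof of non-rigidity and universality for dissipative perturbations of critical circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
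Gaidashev and Lilja showed that renormalizations of dissipative perturbations of critical circle maps approach a universal normal form, although two such maps with different average Jacobians are never smoothly conjugate on their attractors. We give short proofs of both statements. Non-rigidity, with the same bound on the H\"older exponent, follows from products of triangular matrices and the equidistribution of an irrational rotation. Its proof does not use universality. Universality follows, in a sharper form, from a Perron--Frobenius argument.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}

In one dimension, combinatorics often determines geometry. For example, two analytic circle homeomorphisms with one cubic critical point and the same rotation number of bounded type are smoothly conjugate \cite{dFdM}. De Carvalho, Lyubich and Martens \cite{dCLM} discovered that in two dimensions rigidity can fail even when renormalizations converge: the average Jacobian of a period-doubling H\'enon-like map obstructs smooth conjugacy between attractors. Their method was carried over to other stationary combinatorics by Hazard \cite{Haz}, and to semi-Siegel H\'enon maps by Yang \cite{Yang}.

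We consider dissipative maps of the annulus which are close to critical circle maps. Gaidashev and Yampolsky \cite{GaY} extended renormalization to such maps, viewed as commuting pairs $Z=(A,B)$, and constructed their critical circle attractors $\Sigma_Z$. Gaidashev and Lilja \cite{GL} proved non-rigidity and universality in the stable set $\cW_\rho$ of renormalization, for every rotation number $\rho$ with a periodic continued fraction. We give new proofs of their two theorems. The definitions are recalled in Sections \ref{sec:ren}--\ref{sec:jac}.

\begin{theoremA}
Let $Z,\tilde Z\in\cW_\rho$ have average Jacobians $b>\tilde b$. If the conjugacy $h:\Sigma_{\tilde Z}\to\Sigma_Z$ is $\kappa$-H\"older, then
\[
\kappa\le\frac13+\frac23\,\frac{\ln b}{\ln\tilde b}<1 .
\]
In particular, $Z$ and $\tilde Z$ are not smoothly conjugate on their attractors.
\end{theoremA}

Write $Z_k=(A_k,B_k)$ for the $k$-th renormalization of $Z$, $v_k$ for the return time of $B_k$, and $n$ for the period of $\rho$.

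\begin{theoremB}
There is a function $f$, depending only on $\rho$, such that for every $Z\in\cW_\rho$ and some $\alpha<1$
\[
B_{kn}(x,y)=\Big(\xi_{kn}(x)\pm b^{v_{kn}}f(x)\,y\,\big(1+O(\alpha^k)\big),\ x\Big).
\]
Here $b$ is the average Jacobian of $Z$, the maps $\xi_{kn}(x)=\pi_1B_{kn}(x,0)$ converge geometrically, and the sign is determined by the orientation of $B_{kn}$. The function $f$ is holomorphic and has no zeros near the closure of the domain of $\xi_{kn}$. Thus it is bounded away from $0$ and $\infty$ there, and has bounded derivative and distortion.
\end{theoremB}

The bound in Theorem A is the one in \cite[Section 6]{GL}. Theorem B is sharper than its counterpart in \cite{GL}, where the exponent of $b$ is $(1+O(\alpha^n))v_{kn}$.

In \cite{dCLM} and \cite{GL}, non-rigidity is deduced from universality together with two-sided estimates for the tilt of the coordinate changes at the tip, which is the analogue of the critical value. We need neither universality nor a lower bound on the tilt. The coordinate changes $\Phi_k$ zoom in on the tip and preserve horizontal lines. A few iterates later they become maps $P_k$ which zoom in on the critical point and preserve vertical lines. The composition $P_0\circ\dots\circ P_{k-1}$ is triangular, so its vertical contraction can be read off from its determinant. It is roughly $b^{v_k}$, and it also bounds the tilt from above. Hence an arc of size $\sigma$ at the tip of $Z_k$ is sent to an arc of size roughly between $b^{v_k}\sigma$ and $\sigma^3+b^{v_k}\sigma$. Theorem A follows by taking $\sigma^2\asymp\tilde b^{v_k}$. This argument is in Section \ref{sec:norig}, which is independent of Section \ref{sec:univ}.

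The comparison of points near the tip at two suitably tuned levels is due to \cite{dCLM}. Charts at both the critical point and the critical value are used in \cite{CLPY}. Proposition \ref{prop:DK}, on which Theorem B rests, is an exponential form of the improved Denjoy--Koksma inequality of \cite{AK,dFGN}. We prove it by applying a standard Perron--Frobenius argument to special Birkhoff sums, in the sense of \cite{MMY}. From \cite{GL} we take the setting: the operator with its domains, its stable set, and the attractor. All estimates are proved here.

\subsection{Commuting pairs}

A \emph{critical commuting pair} $\zeta=(\eta,\xi)$, normalized by $\xi(0)=1$, consists of increasing analytic maps on $I^A=[0,1]$ and $I^B=[\eta(0),0]$. They commute near $0$ and satisfy $0<\eta(1)<1$. Each has a cubic critical point at $0$ and no other critical point on its interval. If the rotation number is $[r,s,\dots]$, two steps of renormalization produce the pair
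\[
x\mapsto\lambda^{-1}\big((\eta^r\circ\xi)^s\circ\eta,\ \eta^r\circ\xi\big)(\lambda x),\qquad\lambda=\eta^r(1)\in(0,1).
\]
Fix $\rho=[r_0,s_0,r_1,s_1,\dots]$ with $r_k$ and $s_k$ periodic of period $n$, and put $\rho_k=[r_k,s_k,\dots]$. The above operation has an $n$-periodic orbit $\zeta_k^*=(\eta^*_k,\xi^*_k)$ with rotation numbers $\rho_k$ \cite{dF,Ya}. We denote its scaling factors by $\lambda_k^*$. By Yoccoz's theorem \cite{Yoc}, $\zeta^*_k$ is topologically conjugate to the rigid pair $T_k$, given by $t\mapsto t-\rho_k$ on $(0,1]$ and $t\mapsto t+1$ on $(-\rho_k,0]$. The map $T=T_0$ is an irrational rotation of a circle of length $1+\rho$.

Throughout, $C>0$ and $\alpha\in(0,1)$ are constants which may depend on the pairs under consideration and may increase from line to line. We write $a\asymp a'$ if $C^{-1}\le a/a'\le C$.

\section{Renormalization of two-dimensional pairs}\label{sec:ren}

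We recall the operator of \cite{GL}. The letter $X$ stands for $A$ or $B$. Let $\Gamma^A=D\times\tilde D$ and $\Gamma^B=E\times\tilde E$ be products of bounded real-symmetric topological disks, with $I^X\times\{0\}\subset\Gamma^X$. A \emph{pair} $Z=(A,B)$ consists of bounded real-symmetric holomorphic maps $X:\Gamma^X\to\CC^2$ with $\pi_2B(x,y)=x$. Pairs carry the uniform norm. A pair \emph{commutes} if $AB$ and $BA$ are defined near the origin $\0$ and agree wherever both are defined. For a word $w$ in the two letters, $Z^w$ is the corresponding composition and $|w|$ is its length. An \emph{initial segment} of $w$ is a part which is applied first.

Given the heights $r$ and $s$, define a change of coordinates by
\begin{equation}\label{eq:Phi}
\Phi(x,y)=(\phi(x,y),\lambda y),\qquad \pi_1A^r\Phi(x,y)=\lambda x,
\end{equation}
and set
\begin{equation}\label{eq:R}
\cR Z=\big(\Phi^{-1}(BA^r)^sA\,\Phi,\ \ \Phi^{-1}BA^r\,\Phi\big).
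\end{equation}
The factor $\lambda$ is chosen so that the second map sends $\0$ to $(1,0)$. The two products of the words in \eqref{eq:R} are $(BA^r)^s\,BA\,A^r$ and $(BA^r)^s\,AB\,A^r$, so $\cR$ preserves commutation. (The operator in \cite{GL} includes a further projection, which is the identity on commuting pairs.)

The orbit $\zeta^*_k$ lifts to an $n$-periodic orbit $Z_k^*$ of commuting pairs, which we call the \emph{cycle}. These pairs do not depend on $y$, and $\pi_1Z_k^*=\zeta^*_k$. Their coordinate changes are
\[
\Phi^*_k(x,y)=(\phi_k^*(x),\lambda_k^*y),\qquad\phi^*_k(x)=(\eta_k^*)^{-r_k}(\lambda^*_kx),
\]
and they fix $(1,0)$.

A \emph{branch} with domain $\Gamma^X$ is a map $Z^w\Phi$, where $w$ is a proper, possibly empty, initial segment of the word defining the $X$-component in \eqref{eq:R}. Its \emph{target} is the domain of the next letter of that word.

The domains are chosen so that \eqref{eq:R} is defined for all pairs in small neighborhoods of the cycle. Explicitly, there are compact sets $U\subset\CC^2$ and $K^X\subset\Gamma^X$ such that for these pairs:
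\begin{itemize}
\item[(D1)] the interior of $U$ contains the closures of the domains and ranges of both maps of $\cR Z$, the map $\Phi$ is biholomorphic near $U$, and $\Phi(U)\subset K^A$;
\item[(D2)] a branch with target $\Gamma^X$ takes its values in $K^X$.
\end{itemize}
Nothing else about the domains will be used. They may depend on $k \bmod n$, which we suppress in the notation. By the Cauchy estimates and the inverse function theorem, $\lambda$, $\Phi$ and the branches have uniformly bounded derivatives and, together with these, depend on $Z$ in a Lipschitz way.

\begin{defn}
The stable set $\cW_\rho$ consists of the commuting pairs whose renormalizations $Z_k=\cR^kZ$ remain in these neighborhoods and satisfy $\|Z_k-Z^*_k\|=O(\alpha^k)$. As in \cite{GL}, we consider diffeomorphisms: $\Jac A$ and $\Jac B$ do not vanish at real points. (See Remark \ref{rem:deg} for the degenerate case.)
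\end{defn}

From now on $Z\in\cW_\rho$, and $\Phi_k$, $\phi_k$, $\lambda_k$ are the objects in \eqref{eq:Phi} for $Z_k$. They differ from $\Phi_k^*$, $\phi_k^*$, $\lambda_k^*$ by $O(\alpha^k)$.

\section{The attractor}\label{sec:attr}

Put $\Psi_k^l=\Phi_k\circ\dots\circ\Phi_{l-1}$ and $\Psi^k=\Psi^k_0$. By induction on \eqref{eq:R}, there are words $w_k^A$ and $w_k^B$ such that
\begin{equation}\label{eq:conj}
\Psi^k\circ X_k=Z^{w_k^X}\circ\Psi^k\quad\text{on }\Gamma^X.
\end{equation}
Their lengths $u_k$ and $v_k$ satisfy $u_0=v_0=1$ and
\begin{equation}\label{eq:uv}
\begin{pmatrix}u_{k+1}\\ v_{k+1}\end{pmatrix}=
\begin{pmatrix}r_ks_k+1&s_k\\ r_k&1\end{pmatrix}
\begin{pmatrix}u_{k}\\ v_{k}\end{pmatrix}.
\end{equation}
So $u_k\asymp v_k$ grow exponentially, and $C^k=e^{o(v_k)}$.

A \emph{branch of depth $k$} is a composition $\theta_0\circ\dots\circ\theta_{k-1}$, where $\theta_j$ is a branch of $Z_j$ whose target is the domain of $\theta_{j-1}$. Its image is a \emph{piece of depth $k$}. The same induction shows that the branches of depth $k$ with domain $\Gamma^X$ are exactly the maps $Z^w\Psi^k$, where $w$ is a proper initial segment of $w_k^X$.

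\begin{lem}\label{lem:contr}
The pieces of depth $k$ of $Z_j$ and of $Z_j^*$ have diameter $O(\alpha^k)$, uniformly in $j$. Moreover, for $j\le l$ and $p,p^*\in U$,
\begin{equation}\label{eq:shadow}
|\Psi^l_j(p)-\Psi^{*l}_j(p^*)|\le C\big(\alpha^j+\alpha^{l-j}|p-p^*|\big).
\end{equation}
\end{lem}

\begin{proof}
Give $\Gamma^X$ the Kobayashi distance $d$, which is the maximum of the hyperbolic distances in the two factors. On $K^X$ it is comparable to the Euclidean distance. By (D2) and the Schwarz lemma, all branches contract $d$ by a uniform factor $\gamma<1$. This gives the first claim. For $i<l$, the distances $d_i=d(\Psi_i^l(p),\Psi_i^{*l}(p^*))$ satisfy $d_{l-1}\le C(\alpha^l+|p-p^*|)$ and $d_{i-1}\le\gamma d_i+C\alpha^i$. This gives \eqref{eq:shadow}.
\end{proof}

The rigid pair is renormalized by the same words, with $\Phi(t)=\lambda t+r\rho$ and $\lambda=1-r\rho$. The words describe the first return map to the image of $\Phi$. Hence the images of $(0,1]$ and $(-\rho_k,0]$ under the rigid branches of depth $k$ are the floors of two towers, and they form a partition $\cP_k$ of $(-\rho,1]$. By topological conjugacy, the branches of $\zeta_0^*$ of depth $k$ tile $I^A\sqcup I^B$ in the same way.

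Each interval of $\cP_k$ thus corresponds to a piece of depth $k$. For $t\in(-\rho,1]$, the intervals containing $t$ give a nested sequence of pieces, which shrinks to a real point $\chi_Z(t)$. By construction, if $\theta$ is a branch of depth $k$ and $\theta^T$ is the corresponding rigid branch, then
\begin{equation}\label{eq:chi}
\chi_Z\circ\theta^T=\theta\circ\chi_{Z_k}.
\end{equation}
The \emph{attractor} $\Sigma_Z$ is the closure of the image of $\chi_Z$. The \emph{tip} of $Z_k$ is $\tau_k=\chi_{Z_k}(1)$. Since the rigid $\Phi$ fixes $1$, we have $\tau_k=\Psi_k^l(\tau_l)$. Then \eqref{eq:shadow}, with $p^*=(1,0)$, shows that $\tau_k\to(1,0)$.

The map $\chi_Z$ is the parametrization of the attractor used in \cite{GaY,GL}. It extends to a homeomorphism $[-\rho,1]\to\Sigma_Z$ which conjugates $T$ to $Z$. A self-conjugacy of the pair $T$ fixes the endpoint $1$, whose orbit is dense, so it is the identity. Hence the only conjugacy between two pairs on their attractors is $h=\chi_Z\circ\chi_{\tilde Z}^{-1}$. These facts serve only to interpret Theorem A, whose proof compares $\chi_Z$ with $\chi_{\tilde Z}$ directly.

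\section{The average Jacobian}\label{sec:jac}

Let $J(t)=\ln|\Jac Z(\chi_Z(t))|$, where $Z$ means $A$ for $t>0$ and $B$ for $t\le0$. By Lemma \ref{lem:contr}, the oscillation of $J$ on the intervals of $\cP_k$ is $O(\alpha^k)$. So $J$ is Riemann integrable. The \emph{average Jacobian} $b$ is defined by
\[
\ln b=\frac1{1+\rho}\int_{-\rho}^1J(t)\,dt .
\]
We have $0<b<1$, because $Z$ is close to $Z_0^*$, whose Jacobians vanish.

\begin{lem}\label{lem:jac}
Uniformly over all initial segments $w$ of $w_k^X$ and all real $p\in\Gamma^X$,
\[
\ln|\Jac Z^w(\Psi^k(p))|=|w|\ln b+o(v_k).
\]
\end{lem}

\begin{proof}
Take $t$ in the bottom floor of the tower of $\cP_k$ with itinerary $w_k^X$. For $i<|w|$, the $i$-th iterate of $\Psi^k(p)$ along $w$ lies in the same piece of depth $k$ as $\chi_Z(T^it)$. So the left side equals $\sum_{i<|w|}J(T^it)+O(\alpha^k|w|)$. By Weyl's theorem, the Birkhoff averages of a Riemann integrable function over an irrational rotation converge uniformly to its mean. Since $|w|=O(v_k)$, the claim follows.
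\end{proof}

This is all that Theorem A needs to know about the Jacobian.

\section{Universality}\label{sec:univ}

For Theorem B we must make the error in Lemma \ref{lem:jac} exponentially small at the return times. Summing the diameters of the pieces along an orbit, as in \cite{dCLM}, would not suffice, because here the pieces cover an arc. We use commutation instead.

Let $\cH$ be the Banach space of bounded holomorphic functions $\psi=(\psi^A,\psi^B)$ on $\Gamma^A\sqcup\Gamma^B$. The locally constant functions form a subspace $\CC^2$. At real points, put
\[
\psi_k^X=\ln|\Jac Z^{w^X_{kn}}|\circ\Psi^{kn}=\sum_\theta\ln|\Jac Z|\circ\theta,
\]
where $\theta$ runs over the branches of depth $kn$ with domain $\Gamma^X$. The function $\ln|\Jac Z|$ is real-analytic, and the pieces shrink to real points of $K^A\sqcup K^B$. So $\psi_k$ extends to an element of $\cH$ for large $k$.

\begin{prop}\label{prop:DK}
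In $\cH$ we have $\psi_k=(u_{kn},v_{kn})\ln b+O(\alpha^k)$.
\end{prop}

\begin{proof}
\emph{The recursion.} We have $\psi_{k+1}=L_k\psi_k$, where $(L_k\psi)^X=\sum\psi\circ\theta$ is the sum over the branches of $Z_{kn}$ of depth $n$ with domain $\Gamma^X$. By (D2), the Cauchy estimates and Montel's theorem, $L_k$ converges in norm to the corresponding operator $L$ of the cycle, and $L$ is compact. All these operators act on $\CC^2$ by the same matrix $M$, the product of the matrices \eqref{eq:uv} over a period.

Since $A_{kn}$ and $B_{kn}$ commute, \eqref{eq:conj} and the chain rule give $\ell_k(\psi_k)=0$, where
\[
\ell_k(\psi)=\psi^A(B_{kn}(\0))-\psi^A(\0)+\psi^B(\0)-\psi^B(A_{kn}(\0)).
\]
These functionals vanish on $\CC^2$ and converge in norm to the functional $\ell$ of the cycle. If $\psi$ does not depend on $y$, then
\begin{equation}\label{eq:ell}
\ell(\psi)=\int_I\psi'(x)\,dx,\qquad I=I^A\sqcup I^B .
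\end{equation}
Let $\mathbf e=(x,0)\in\cH$, so that $\ell(\mathbf e)=1$. On $\cH/\CC^2$ we may write the recursion as $\psi_{k+1}=S_k\psi_k$, where $S_k=L_k-\mathbf e\,\ell_k$. These operators converge to the compact operator $S=L-\mathbf e\,\ell$.

\emph{The spectral radius of $S$ is less than $1$.} Suppose that $S\psi=\mu\psi$ modulo $\CC^2$, with $|\mu|\ge1$. We must show that $\psi\in\CC^2$.

The only branch of $Z_0^*$ of depth $n$ which depends on $y$ is $\Psi^{*n}$. Therefore
\[
\mu\,\partial_y\psi=\lambda_0^*\cdots\lambda^*_{n-1}\,(\partial_y\psi^A)\circ\Psi^{*n}.
\]
The right side is bounded, and taking suprema gives $\partial_y\psi=0$. Put $\omega=\psi'$. For $x\in I$ and $m\ge1$,
\[
(L^m\psi)'(x)=\sum_\theta\omega(\theta(x))\,\theta'(x),
\]
where $\theta$ runs over the branches of $\zeta_0^*$ of depth $mn$ on the component of $I$ containing $x$. These branches have positive derivative in the interior of $I$, and their images tile $I$. By \eqref{eq:ell}, $\ell(L\psi)=\ell(\psi)$, so $\mu\,\ell(\psi)=\ell(S\psi)=0$. Thus $\int_I\omega=0$ and $L\psi=\mu\psi$ modulo $\CC^2$. It follows that
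\[
\int_I|\omega|\le|\mu|^m\int_I|\omega|=\int_I\Big|\sum_\theta(\omega\circ\theta)\,\theta'\Big|\le\int_I\sum_\theta|\omega\circ\theta|\,\theta'=\int_I|\omega| .
\]
By continuity, the triangle inequality is an equality at every point, in particular at $\frac12\in I^A$. So for each $m$ the numbers $\omega(\theta(\frac12))$ lie on one closed ray from the origin. The points $\theta(\frac12)$ become dense in $I$ as $m\to\infty$, since the tiles shrink and each tile contains an image of $I^A$ of the next depth. Hence all values of $\omega$ on $I$ lie on one ray. As $\int_I\omega=0$, we get $\omega=0$, and so $\psi\in\CC^2$.

Now choose an equivalent norm on $\cH/\CC^2$ in which $S$ is a strict contraction. For large $k$ the $S_k$ are uniform contractions in this norm, so $\psi_k=\psi_k(\0)+O(\alpha^k)$.

\emph{The constants.} The vectors $c_k=\psi_k(\0)-(u_{kn},v_{kn})\ln b$ now satisfy $c_{k+1}=Mc_k+O(\alpha^k)$. The matrix $M$ is positive and has determinant $1$. So its eigenvalues are $\Lambda>1$ and $\Lambda^{-1}$, and $v_{kn}\asymp\Lambda^k$. The stable component of $c_k$ is $O(\alpha^k)$ by forward iteration. The unstable component is $o(\Lambda^k)$ by Lemma \ref{lem:jac}, so it equals $\sum_{j\ge k}\Lambda^{k-j-1}O(\alpha^j)=O(\alpha^k)$.
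\end{proof}

\begin{proof}[Proof of Theorem B]
Let $l=kn$ and $p=(x,y)\in\Gamma^B$. Put $p_j=\Psi^l_j(p)$ and $p'_j=\Psi_j^l(B_l(p))$. By \eqref{eq:conj},
\[
\Jac B_l(p)=\pm\, e^{\psi_k^B(p)}\prod_{j=0}^{l-1}\frac{\partial_x\phi_j(p_{j+1})}{\partial_x\phi_j(p'_{j+1})}.
\]
By (D1) and Lemma \ref{lem:contr}, the $j$-th factor is $1+O(\alpha^{l-j})$. It is also $1+O(\alpha^j)$ times the corresponding factor for the cycle. Use the first estimate for $j<l/2$ and the second for $j\ge l/2$. The product is then $f(x)(1+O(\alpha^k))$, where
\[
f(x)=\prod_{i=0}^\infty\frac{\phi_*'(\phi_*^i(x))}{\phi_*'(\phi_*^i(\xi_0^*(x)))},\qquad\phi_*=\phi_0^*\circ\dots\circ\phi_{n-1}^* .
\]
By (D1) and (D2), the factors are holomorphic and nonzero near $\overline E$, and there they tend to $1$ geometrically. Proposition \ref{prop:DK} now gives
\[
\partial_y\pi_1B_l(x,y)=-\Jac B_l(x,y)=\mp\, b^{v_l}f(x)\big(1+O(\alpha^k)\big)
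\]
uniformly on $\Gamma^B$. Integrating in $y$ gives the normal form, uniformly on the real points of $\Gamma^B$ and on its compact subsets. The maps $\xi_{kn}$ converge geometrically to $\xi_0^*$ because $Z\in\cW_\rho$.
\end{proof}

\section{No rigidity}\label{sec:norig}

The first word in \eqref{eq:R} begins with $r+1$ letters $A$. Therefore $\Phi_k$, $A_k\Phi_k$ and
\[
P_k=A_k^{r_k}\Phi_k
\]
are branches with domain and target $\Gamma^A$. Fix a closed rectangle $R\subset\Gamma^A\cap\RR^2$ containing the real points of $K^A$. These branches map $R$ into itself. Put $Q^k=P_0\circ\dots\circ P_{k-1}$.

\begin{lem}\label{lem:Q}
Uniformly for $p,p'\in R$, with $p-p'=(\Delta x,\Delta y)$,
\begin{equation}\label{eq:Q}
|Q^k(p)-Q^k(p')|=e^{o(v_k)}\big(|\Delta x|+b^{v_k}|\Delta y|\big).
\end{equation}
Moreover, $|\partial_y\phi_k|\le e^{o(v_k)}b^{v_k}$ on $R$.
\end{lem}

\begin{proof}
By \eqref{eq:Phi}, $P_j(x,y)=(\lambda_jx,g_j(x,y))$ for some $g_j$. Hence
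\[
Q^k(x,y)=(\lambda_0\cdots\lambda_{k-1}\,x,\ G_k(x,y)),\qquad|\partial_xG_k|\le C^k .
\]
As a branch of depth $k$, $Q^k=Z^w\Psi^k$ with $|w|=\sum_{j<k}r_ju_j=v_k-1$. Taking determinants,
\[
\lambda_0\cdots\lambda_{k-1}\,\partial_yG_k=(\Jac Z^w\circ\Psi^k)\,\Jac\Psi^k .
\]
Both $\lambda_0\cdots\lambda_{k-1}$ and $|\Jac\Psi^k|$ lie between $C^{-k}$ and $C^k$. So Lemma \ref{lem:jac} gives
\begin{equation}\label{eq:G}
|\partial_yG_k|=e^{o(v_k)}b^{v_k}\quad\text{on }R.
\end{equation}
By the mean value theorem,
\[
Q^k(p)-Q^k(p')=(\lambda_0\cdots\lambda_{k-1}\Delta x,\ \partial_xG_k\,\Delta x+\partial_yG_k\,\Delta y),
\]
with the derivatives taken at a point of $R$. This gives the upper bound in \eqref{eq:Q}. If $d$ is the length of this vector, its first coordinate gives $|\Delta x|\le C^kd$, and then its second gives $|\partial_yG_k|\,|\Delta y|\le C^kd$. This is the lower bound.

For the last claim, rewrite \eqref{eq:R} as
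\[
A_{j+1}=\big[\Phi_j^{-1}(B_jA_j^{r_j})^{s_j-1}B_j\big]\circ A_j\circ P_j .
\]
The map in brackets has uniformly bounded derivative on $A_jP_j(R)$, and $P_j$ preserves vertical lines. Hence $|\partial_yA_{j+1}|\le C\,|(\partial_yA_j)\circ P_j|\,|\partial_yg_j|$. By induction, $|\partial_yA_k|\le C^k|\partial_yG_k|$ on $R$. Finally, differentiating \eqref{eq:Phi} gives
\[
\partial_y\phi_k=-\partial_x\phi_k\cdot(\partial_y\pi_1A_k^{r_k})\circ\Phi_k ,
\]
and $|\partial_yA_k^{r_k}|\le C|\partial_yA_k|$ on $\Phi_k(R)\subset R$ by the chain rule. Now apply \eqref{eq:G}.
\end{proof}

Put $\sigma_{k,l}=\lambda^*_k\cdots\lambda^*_{l-1}$. These numbers depend only on $\rho$.

\begin{lem}\label{lem:Psi}
Let $l>k$ and $p,p'\in R$, and write $\Psi_k^l(p)-\Psi_k^l(p')=(\Delta x,\Delta y)$. Then, uniformly in $l$, $p$ and $p'$,
\[
|\Delta y|\asymp\sigma_{k,l}\,|\pi_2p-\pi_2p'|,\qquad|\Delta x|\le C\sigma_{k,l}^3+e^{o(v_k)}b^{v_k}\sigma_{k,l}.
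\]
\end{lem}

\begin{proof}
The first claim holds because $\lambda_j=\lambda_j^*+O(\alpha^j)$. For the second, it suffices to bound the first row of $D\Psi^l_k(q)$ for $q\in R$. This matrix is the product of
\[
D\Phi_j(q_{j+1})=\begin{pmatrix}a_j&t_j\\0&\lambda_j\end{pmatrix},\qquad q_j=\Psi_j^l(q),\quad k\le j<l .
\]
Differentiating $\phi_j^*(\xi_{j+1}^*(x))=\xi_j^*(\lambda_j^*x)$ three times at the cubic critical point gives
\[
(\phi_j^*)'(1)=(\lambda_j^*)^3\,\frac{(\xi_j^*)'''(0)}{(\xi_{j+1}^*)'''(0)} .
\]
By \eqref{eq:shadow} with $p^*=(1,0)$, we have $a_j=(\phi_j^*)'(1)\,(1+O(\alpha^j+\alpha^{l-j}))$. The errors are summable and the third derivatives telescope, so
\[
|a_k\cdots a_{m-1}|\le C\sigma_{k,m}^3\qquad(k\le m\le l).
\]
The case $m=l$ bounds the diagonal entry. Since $b<1$ and $v_m$ increases, Lemma \ref{lem:Q} gives $\sup_{m\ge k}|t_m|\le e^{o(v_k)}b^{v_k}$. So the off-diagonal entry satisfies
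\[
\Big|\sum_{m=k}^{l-1}a_k\cdots a_{m-1}\,t_m\,\lambda_{m+1}\cdots\lambda_{l-1}\Big|\le e^{o(v_k)}b^{v_k}\,\sigma_{k,l}\sum_{m\ge k}\sigma_{k,m}^2 .
\]
The last sum is bounded by a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $l>k$, consider the points
\[
z=Q^k\Psi_k^l(\tau_l),\qquad z'=Q^k\Psi_k^l(A_l(\tau_l)),
\]
and the points $\tilde z,\tilde z'$ defined in the same way for $\tilde Z$. We have $\tau_l=\Phi_l(\tau_{l+1})$ and $A_l(\tau_l)=A_l\Phi_l(\tau_{l+1})$, so both of these lie in $R$. By \eqref{eq:chi}, $z=\chi_Z(t)$ and $z'=\chi_Z(t')$, where $t$ and $t'$ depend only on $\rho$, $k$ and $l$. Hence $h(\tilde z)=z$ and $h(\tilde z')=z'$.

The second coordinate of the identity $A_lB_l(\0)=B_lA_l(\0)$ reads $\pi_2A_l(1,0)=\pi_1A_l(\0)$. Since $\tau_l\to(1,0)$, the heights of $\tau_l$ and $A_l(\tau_l)$ differ by $|\eta_l^*(0)|+o(1)$, which is bounded away from zero for large $l$. With $\sigma=\sigma_{k,l}$, Lemmas \ref{lem:Q} and \ref{lem:Psi} now give
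\[
|z-z'|\ge e^{o(v_k)}\,b^{v_k}\sigma,\qquad|\tilde z-\tilde z'|\le e^{o(v_k)}\big(\sigma^3+\tilde b^{v_k}\sigma\big),
\]
uniformly in $l>k$.

Let $l$ be the first index with $\sigma_{k,l}^2\le\tilde b^{v_k}$, so that $\sigma\asymp\tilde b^{v_k/2}$. If $h$ is $\kappa$-H\"older, then $|z-z'|\le C|\tilde z-\tilde z'|^\kappa$, and therefore
\[
b^{v_k}\,\tilde b^{v_k/2}\le e^{o(v_k)}\,\tilde b^{3\kappa v_k/2}.
\]
Take logarithms, divide by $v_k$ and let $k\to\infty$. This gives $\ln b+\frac12\ln\tilde b\le\frac32\kappa\ln\tilde b$. Dividing by $\frac32\ln\tilde b<0$ gives the stated bound. It is less than $1$ because $\tilde b<b<1$, so $h$ is not Lipschitz.
\end{proof}

\begin{rem}\label{rem:deg}
Only upper bounds were used for $\tilde Z$. They remain valid if $\Jac\tilde Z$ has zeros: in Section \ref{sec:jac} replace $|\Jac\tilde Z|$ by $|\Jac\tilde Z|+\varepsilon$, and let $\varepsilon\to0$ at the end of the proof. So $\tilde Z$ need not be a diffeomorphism in Theorem A. When $\tilde b=0$, for instance when $\tilde Z$ is one-dimensional, the bound reads $\kappa\le\frac13$.
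\end{rem}

\begin{thebibliography}{dCLM}

\bibitem[AK]{AK} A. Avila and A. Kocsard, \emph{Cohomological equations and invariant distributions for minimal circle diffeomorphisms}, Duke Math. J. \textbf{158} (2011), 501--536.

\bibitem[CLPY]{CLPY} S. Crovisier, M. Lyubich, E. Pujals and J. Yang, \emph{Renormalization of unicritical diffeomorphisms of the disk}, arXiv:2401.13559.

\bibitem[dCLM]{dCLM} A. de Carvalho, M. Lyubich and M. Martens, \emph{Renormalization in the H\'enon family, I: universality but non-rigidity}, J. Stat. Phys. \textbf{121} (2005), 611--669.

\bibitem[dF]{dF} E. de Faria, \emph{Asymptotic rigidity of scaling ratios for critical circle mappings}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 995--1035.

\bibitem[dFdM]{dFdM} E. de Faria and W. de Melo, \emph{Rigidity of critical circle mappings II}, J. Amer. Math. Soc. \textbf{13} (2000), 343--370.

\bibitem[dFGN]{dFGN} E. de Faria, P. Guarino and B. Nussenzveig, \emph{Automorphic measures and invariant distributions for circle dynamics}, arXiv:2306.13524.

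\bibitem[GL]{GL} D. Gaidashev and D. Lilja, \emph{Universality but no rigidity for two-dimensional perturbations of almost commuting pairs}, arXiv:2204.02775.

\bibitem[GaY]{GaY} D. Gaidashev and M. Yampolsky, \emph{Renormalization of almost commuting pairs}, Invent. Math. \textbf{221} (2020), 203--236.

\bibitem[Haz]{Haz} P. Hazard, \emph{H\'enon-like maps with arbitrary stationary combinatorics}, arXiv:1002.4186.

\bibitem[MMY]{MMY} S. Marmi, P. Moussa and J.-C. Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. \textbf{18} (2005), 823--872.

\bibitem[Ya]{Ya} M. Yampolsky, \emph{The attractor of renormalization and rigidity of towers of critical circle maps}, Comm. Math. Phys. \textbf{218} (2001), 537--568.

\bibitem[Yang]{Yang} J. Yang, \emph{Renormalization in the golden-mean semi-Siegel H\'enon family: universality and non-rigidity}, arXiv:1707.04997.

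\bibitem[Yoc]{Yoc} J.-C. Yoccoz, \emph{Il n'y a pas de contre-exemple de Denjoy analytique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 141--144.

\end{thebibliography}

\end{document}
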